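\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The discrepancy of intersections of modular geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_d$ be the union of the closed geodesics of discriminant $d$ on the modular surface. Jung and Sardari proved that the points and angles at which $C_d$ crosses a geodesic segment become equidistributed at the rate $d^{-25/3584+\eps}$. We obtain the rate $d^{-7/120+\eps}$, uniformly in the segment and in the range of angles, and the rate $d^{-1/12+\eps}$ in mean square. For the angles between $C_{d_1}$ and $C_{d_2}$ with $d_1\geq d_2$ we obtain $d_1^{-7/120+\eps}d_2^{-1/12}$.

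The exponent $7/120$ is larger than the exponent $1/18$ that Weyl-strength cubic moments give in problems of this kind. The gain comes from the bound $(DT)^\eps(T^2+D^{5/12}T^{1/3})$ for the first moment of $L(\frac12,f\otimes\chi_D)$ over forms of level one with weight or spectral parameter at most $T$.
\end{abstract}
\maketitle

\section{Introduction}
Long, evenly spread geodesics on a hyperbolic surface should cross like random lines: the crossing points should be uniform in arc length, and the angles should have density $\frac12\sin\theta$. For self-intersections on compact surfaces, angles were studied by Pollicott and Sharp \cite{PS}. On the modular surface $\XX=\Gamma\backslash\HH$, where $\Gamma=PSL_2(\ZZ)$, Rickards \cite{Ri} conjectured this behavior for the closed geodesics of a given discriminant, and Jung and Sardari \cite{JS} proved it with a power saving. This article is about the size of that saving.

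Let $d>0$ be a non-square discriminant. A primitive integral binary quadratic form $Q$ of discriminant $d$ determines an oriented geodesic $S_Q\subset\HH$ joining its roots, and $-Q$ gives the opposite orientation. The $S_Q$ project to a finite union $\mathscr C_d$ of closed orbits in the unit tangent bundle $S\XX$, and to a union $C_d$ of closed geodesics on $\XX$. The lengths satisfy
\begin{equation}\label{siegel}
l(\mathscr C_d)=2l(C_d)\gg_\eps d^{\frac12-\eps}
\end{equation}
by Siegel's theorem; see \cite[\S4.3]{JS}.

Let $\beta$ be a geodesic segment on $\XX$, and fix a lift of $\beta$ to $\HH$. We write $I_{\theta_1,\theta_2}(\beta,C_d)$ for half the number of $Q$ such that $S_Q$ crosses this lift at an angle in $(\theta_1,\theta_2)$. Angles are taken counterclockwise from $\beta$, modulo $\pi$. Thus intersections on $\XX$ are counted with multiplicity. The \emph{height} of a point of $\XX$ is its imaginary part in the standard fundamental domain.

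\begin{theorem}\label{main1}
Let $Y\ge1$, and let $\beta$ be a geodesic segment of length at most $1$ whose points have height at most $Y$. For all $0\le\theta_1<\theta_2\le\pi$,
\begin{equation}\label{eq:main}
\frac{I_{\theta_1,\theta_2}(\beta,C_d)}{l(C_d)}=\frac3{\pi^2}\,l(\beta)\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta+O_\eps\left(Y^{\frac12}d^{-\frac7{120}+\eps}\right).
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{JS} the height is fixed, both $l(\beta)$ and $\theta_2-\theta_1$ are assumed to be $\gg d^{-25/7168}$, and the formula is divided by $l(\beta)$. The exponent there is $25/3584=0.0069\ldots$. Ours is $7/120=0.0583\ldots$, and it stays above $0.054$ throughout that range after division by $l(\beta)$.
\end{remark}

\begin{remark}
A better benchmark is $1/18=0.0555\ldots$. Young \cite{Yo} showed how to apply his hybrid form of the cubic moment of Conrey and Iwaniec \cite{CI} to equidistribution in thin sets. This gives the exponent $1/18$ for Heegner points in thin strips \cite{Yo}, for lattice points in thin bands on the sphere \cite{HR}, and for closed geodesics passing through small balls (Humphries \cite{H18}, and recently Baier \cite{Ba}). The proof of Theorem \ref{main1} also passes $1/18$ in the last of these problems; see Remark \ref{balls}.
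\end{remark}

Square-root cancellation would give the exponent $1/4$. For a fixed smooth test function, however, the Weyl bound gives only $1/12$, so $1/12$ is the natural unconditional target. We have not reached it uniformly. We do reach it in mean square.

\begin{theorem}\label{meansq}
Let $\beta$ be as in Theorem \ref{main1}, parametrized by arc length. Let $E(s_1,s_2,\theta_1,\theta_2)$ be the error term in \eqref{eq:main} for the subsegment $\beta([s_1,s_2])$. Then
\[
\Bigg(\iint_{0\le s_1<s_2\le l(\beta)}\ \iint_{0\le\theta_1<\theta_2\le\pi}|E|^2\,d\theta_1d\theta_2\,ds_1ds_2\Bigg)^{\frac12}\ll_\eps Y^{\frac12}d^{-\frac1{12}+\eps}.
\]
\end{theorem}

As in \cite{JS}, these results are deduced from a quantitative form of Duke's theorem \cite{Du} on $S\XX$. Give $S\XX$ the Haar measure $dg$ of total mass $\pi^2/3$, and put
\[
\mu_d(F)=\int_{\mathscr C_d}F\,ds,\qquad \mathcal E_d(F)=\frac{\mu_d(F)}{l(\mathscr C_d)}-\frac3{\pi^2}\int_{S\XX}F\,dg .
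\]
Let $\|\cdot\|_\sigma$ be the $L^2$ Sobolev norm of order $\sigma$, defined in \S\ref{para}. An indicator function has just under half a derivative in $L^2$, so the order that matters for us is $\frac12$.

\begin{theorem}\label{effect}
For every $F\in C_0^\infty(S\XX)$,
\begin{align}
\mathcal E_d(F)&\ll_\eps d^{-\frac1{12}+\eps}\|F\|_{1+\eps},\label{duke1}\\
\mathcal E_d(F)&\ll_\eps d^{-\frac7{120}+\eps}\|F\|_{\frac12+\eps}+d^{-\frac3{16}+\eps}\|F\|_{1+\eps}.\label{duke2}
\end{align}
\end{theorem}

The bound \eqref{duke1} comes from carrying Young's argument to $S\XX$; compare Humphries's bound for the Wasserstein distance on $\XX$ \cite{H25}. The bound \eqref{duke2} needs a new moment estimate.

Let $\varpi$ run over the nontrivial spectrum of $L^2(S\XX)$, with spectral measure $d\varpi$. Put $T_\varpi=1+|t|$ for a Maass form or Eisenstein series with spectral parameter $t$, and $T_\varpi=k$ for a holomorphic form of weight $k$. Let $w_\varpi=L(1,\mathrm{sym}^2\varpi)^{-1}$ for cusp forms and $w_\varpi=|\zeta(1+2it)|^{-2}$ for Eisenstein series. For a fundamental discriminant $D>1$, set
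\[
\mathcal M_j(D,T)=\int_{T_\varpi\le T}L\left(\tfrac12,\varpi\otimes\chi_D\right)^jw_\varpi\,d\varpi .
\]

\begin{theorem}\label{first}
For $T\ge1$, we have $\mathcal M_1(D,T)\ll_\eps (DT)^\eps\big(T^2+D^{\frac5{12}}T^{\frac13}\big)$.
\end{theorem}

A trace formula followed by a trivial estimate gives $T^2+D^{1/2}$ (compare \cite{HR}), and the cubic moment gives $D^{1/3}T^2$. Theorem \ref{first} improves both for $D^{1/20}<T<D^{1/4}$. Its proof uses Iwaniec's idea \cite{Iw87} of embedding the family, by positivity, in the forms of prime level $r$ and averaging over $r$. The Cauchy--Schwarz inequality then leaves a smooth sum of Kloosterman fractions with numerator divisible by $D$. In the critical range we estimate this sum spectrally, following Deshouillers and Iwaniec \cite{DI}. The $D$-th Fourier coefficients that appear are bounded in mean square, as in \cite{To}. In our range this is stronger than the known bounds toward the Ramanujan conjecture.

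\subsection{Intersecting two closed geodesics}
Let $I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})$ be one quarter of the number of $\Gamma$-orbits of pairs $(Q_1,Q_2)$ of primitive forms of discriminants $d_1,d_2$ whose geodesics cross at an angle in $(\theta_1,\theta_2)$.

\begin{theorem}\label{main2}
For $d_1\ge d_2$ and $0\le\theta_1<\theta_2\le\pi$,
\[
\frac{I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})}{l(C_{d_1})l(C_{d_2})}=\frac3{\pi^2}\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta+O_\eps\left(d_1^{-\frac7{120}+\eps}d_2^{-\frac1{12}}\right).
\]
\end{theorem}

The error term in \cite{JS} is $(d_1d_2)^{-25/6144+\eps}$, under a lower bound on $\theta_2-\theta_1$.

Throughout, $e(x)=e^{2\pi ix}$. The number $\eps>0$ is arbitrarily small and may change from line to line, and implied constants may depend on it.

\section{The Intersection Region}
\subsection{Parametrization}\label{para}
We identify $G=PSL_2(\RR)$ with $S\HH$ through the upward unit vector at $i$. Let $\sa(s)=\mathrm{diag}(e^{s/2},e^{-s/2})$, let $\sA=\{\sa(s)\}$, and let $\sk(\varphi)$ be the counterclockwise rotation about $i$ through the angle $\varphi\in\RR/2\pi\ZZ$. On the set $\sin\varphi\ne0$, the map $(s,\varphi,s')\mapsto\sa(s)\sk(\varphi)\sa(s')$ is a diffeomorphism onto an open subset of $G$, and by \cite[Appendix A]{JS}
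\begin{equation}\label{haar}
dg=\tfrac12|\sin\varphi|\,ds\,d\varphi\,ds'.
\end{equation}

The space of oriented geodesics is $G/\sA$. Its point $\sa(s)\sk(\varphi)\sA$ is the geodesic crossing the imaginary axis at $ie^s$ with angle $\varphi$. We give $G/\sA$ the quotient measure, and we fix a Riemannian metric on it. For bounded $s$, the map $(s,\varphi)\mapsto\sa(s)\sk(\varphi)\sA$ has bounded differential, Jacobian $\asymp|\sin\varphi|$, and $s$-derivative $O(|\sin\varphi|)$. Hence
\begin{equation}\label{grad}
|\nabla f|^2\ll|\partial_\varphi f|^2+|\sin\varphi|^{-2}|\partial_sf|^2 .
\end{equation}

Let $\mathbf X_1,\mathbf X_2,\mathbf X_3$ be the left-invariant vector fields generating $\sa(s)$, $\sk(\frac\pi2)\sa(s)\sk(-\frac\pi2)$ and $\sk(\varphi)$. We define
\[
\|F\|_\sigma=\big\|(1-\mathbf X_1^2-\mathbf X_2^2-\mathbf X_3^2)^{\sigma/2}F\big\|_{L^2(S\XX)}.
\]
By H\"older's inequality, $\log\|F\|_\sigma$ is convex in $\sigma$.

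Write the lift of $\beta$ as $\{g_0\sa(s)i:0\le s\le l(\beta)\}$, and define a signed measure $\Delta$ on $G/\sA$ by
\[
\Delta(f)=\frac1{l(\mathscr C_d)}\sum_Qf(g_0^{-1}S_Q)-\frac3{\pi^2}\int_{G/\sA}f .
\]
By \eqref{haar}, the error term in \eqref{eq:main} is exactly $\Delta(1_\Omega)$, where
\[
\Omega=\{\sa(s)\sk(\varphi)\sA:\ 0\le s\le l(\beta),\ \varphi\bmod\pi\in(\theta_1,\theta_2)\}.
\]

\subsection{Preliminary estimates}
Let $\mathcal K\subset G/\sA$ be the compact set of geodesics passing within distance $3$ of $i$. We write $H^j$ for the usual $L^2$ Sobolev norms of functions supported in $\mathcal K$.

\begin{lemma}\label{lift}
For each smooth $f$ supported in $\mathcal K$ there is $F\in C_0^\infty(S\XX)$ with $\Delta(f)=\mathcal E_d(F)$ and $\|F\|_j\ll Y^{1/2}\|f\|_{H^j}$ for $j=0,1,2$.
\end{lemma}
\begin{proof}
Fix $v\in C_0^\infty(G)$ with $\int v(g\sa(s))\,ds=1$ whenever $g\sA\in\mathcal K$, and put $F(g)=\sum_{\gamma\in\Gamma}(vf)(g_0^{-1}\gamma g)$. Unfolding gives $\mu_d(F)=\sum_Qf(g_0^{-1}S_Q)$ and $\int F\,dg=\int_{G/\sA}f$. Only $O(Y)$ elements of $\Gamma$ move $g_0i$ by a bounded distance, so the sum defining $F$ has $O(Y)$ nonzero terms at each point. Left-invariant derivatives commute with this sum, and the norm bounds follow from the Cauchy--Schwarz inequality and unfolding.
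\end{proof}

\begin{lemma}\label{smooth}
For each $V\ge1$ there are smooth functions $0\le f_V^-\le1_\Omega\le f_V^+\le1$, supported in $\mathcal K$, whose $j$-th derivatives are $O_j(V^j)$ and which equal $1_\Omega$ outside a set of measure $O(V^{-1})$. The constants are independent of $\beta,\theta_1,\theta_2$.
\end{lemma}
\begin{proof}
The set $\Omega$ is the image of two bounded rectangles under a fixed smooth map, which is open on their interiors. So $\partial\Omega$ lies on eight curves of bounded length, and its $V^{-1}$-neighborhood has measure $O(V^{-1})$. Take a smooth partition of unity subordinate to discs whose radius is a small constant times $V^{-1}$. Let $f_V^+$ be the sum of the members whose disc meets $\Omega$, and $f_V^-$ the sum of those whose disc lies in $\Omega$.
\end{proof}

\section{Spectral theory}
\subsection{Spectral expansion}
We refer to \cite{LRS} and \cite[\S3]{JS} for this material. Each $\varpi$ is of one of two types.
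\begin{itemize}
\item A \emph{principal series} comes from a Hecke--Maass cusp form or an Eisenstein series. Its parameter $t$ is real, and we put $\lambda=\frac14+t^2$. Its weights $\ell$ are all the even integers.
\item A \emph{discrete series} comes from a holomorphic Hecke cusp form of weight $k$ or its conjugate. We put $\lambda=\frac k2(1-\frac k2)$. Its weights are the even integers $\ell\ge k$, respectively $\ell\le-k$.
\end{itemize}
The measure $d\varpi$ is counting measure on the cuspidal spectrum and a constant multiple of $dt$ on the continuous spectrum. Choose an orthonormal basis $\phi_\ell=\phi_{\varpi,\ell}$ of $\varpi$ with $\phi_\ell(g\sk(\varphi))=e^{i\ell\varphi/2}\phi_\ell(g)$, and put $\phi_\ell=0$ if $\ell$ is not a weight. In the continuous spectrum, $\phi_\ell$ is the Eisenstein series of weight $\ell$, and the inner product is that of the induced representation. The raising and lowering operators give
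\begin{equation}\label{ladder}
2\mathbf X_1\phi_\ell=\alpha_\ell\phi_{\ell+2}-\overline{\alpha_{\ell-2}}\,\phi_{\ell-2},\qquad|\alpha_\ell|^2=x_{\ell/2},\qquad x_j:=\lambda+j(j+1).
\end{equation}
For $F\in C_0^\infty(S\XX)$, the expansion
\begin{equation}\label{expansion}
F=\frac3{\pi^2}\int F\,dg+\int\sum_\ell\langle F,\phi_{\varpi,\ell}\rangle\phi_{\varpi,\ell}\,d\varpi
\end{equation}
converges absolutely and uniformly on compact sets. The operator $-\sum\mathbf X_i^2$ acts on $\phi_\ell$ by $\lambda+\ell^2/2$, so for $0\le\sigma\le2$
\begin{equation}\label{parseval}
\int\sum_\ell(T_\varpi+|\ell|)^{2\sigma}|\langle F,\phi_{\varpi,\ell}\rangle|^2\,d\varpi\ll\|F\|_\sigma^2 .
\end{equation}

\subsection{The Kuznetsov formula}
Let $N>1$ be squarefree. We write $\int_{(N)}dg$ for the sum over orthonormal bases of Maass cusp forms and of holomorphic cusp forms of all even weights for $\Gamma_0(N)$, together with the usual integral $\frac1{4\pi}\sum_{\mathfrak c}\int_\RR dt$ over the Eisenstein series. Define $T_g$ in the same way as $T_\varpi$, and let $g^*$ be the image of $g$ under the Fricke involution. We normalize the Fourier coefficients $\nu_g(n)$ so that the $n$-th term in the expansion of $g$ is
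\[
\nu_g(n)\Big(\frac{\cosh\pi t}{|n|}\Big)^{\frac12}W_{0,it}(4\pi|n|y)e(nx)\qquad\text{or}\qquad\nu_g(n)\frac{(4\pi n)^{k/2}}{(n\,\Gamma(k))^{1/2}}e(nz).
\]
At level one, $|\nu_\varpi(1)|^2\asymp w_\varpi$.

Let $\Phi$ be smooth on $[0,\infty)$ and rapidly decreasing together with its derivatives, with $\Phi(0)=\Phi'(0)=0$. For $n_1,n_2\ge1$, the Kuznetsov formula for the cusps $0$ and $\infty$ (see \cite[Theorem 1]{DI} and \cite[Chapter 9]{Iw02}; our normalization is that of \cite[\S2]{To}) states that
\begin{equation}\label{kuz}
\sum_{(c,N)=1}\frac{S(\overline Nn_1,\pm n_2;c)}{c\sqrt N}\,\Phi\Big(\frac{4\pi\sqrt{n_1n_2}}{c\sqrt N}\Big)=\int_{(N)}\Phi^\pm(g)\,\overline{\nu_{g^*}(n_1)}\,\nu_g(\pm n_2)\,dg .
\end{equation}
For holomorphic forms, $\Phi^-=0$ and $\Phi^+=4i^k\int_0^\infty J_{k-1}(x)\Phi(x)\frac{dx}x$. In weight zero,
\[
\Phi^+=\frac{2\pi i}{\sinh\pi t}\int_0^\infty\big(J_{2it}(x)-J_{-2it}(x)\big)\Phi(x)\frac{dx}x,\qquad\Phi^-=8\cosh(\pi t)\int_0^\infty K_{2it}(x)\Phi(x)\frac{dx}x .
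\]
Here $t$ is real, or else imaginary with $|t|\le\frac14$.

We need three standard estimates, which are collected in \cite[Lemma 2.4, Theorem 2.6, Lemma 2.7]{To}. First, if $\Phi$ is supported on $x\asymp Z$ and $x^j\Phi^{(j)}(x)\ll1$ for $j\le2$, then
\begin{equation}\label{bessel}
\Phi^\pm(g)\ll\frac{(1+Z^{-1/2})\log(2+Z)}{1+Z}\Big(1+\frac{T_g}{1+Z}\Big)^{-5/2}.
\end{equation}
Second, for $K\ge1$ we have the large sieve inequality of \cite{DI},
\begin{equation}\label{sieve}
\int_{(N),\,T_g\le K}\Big|\sum_{n\asymp M}a_n\nu_g(\pm n)\Big|^2dg\ll\Big(K^2+\frac{M^{1+\eps}}N\Big)\sum|a_n|^2 .
\end{equation}
Third, for $(n,N)=1$, Weil's bound gives
\begin{equation}\label{density}
\int_{(N),\,T_g\le K}|\nu_{g^*}(n)|^2\,dg\ll(nNK)^\eps\Big(K^2+\frac{n^{1/2}}N\Big).
\end{equation}

\subsection{Known moment bounds}
The central values of self-dual $L$-functions below are nonnegative \cite{Gu}, and $w_\varpi\ll T_\varpi^\eps$. The approximate functional equation and the large sieve at level one give the classical bound
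\begin{equation}\label{fourth}
\int_{T_\varpi\le T}L\left(\tfrac12,\varpi\right)^jw_\varpi\,d\varpi\ll T^{2+\eps}\qquad(0\le j\le4).
\end{equation}
We also use the hybrid cubic moment
\begin{equation}\label{cubic}
\mathcal M_3(D,T)\ll D^{1+\eps}T^{2+\eps}.
\end{equation}
For odd $D$, this follows from \cite{CI} and \cite[Theorem 1.1]{Yo}. For general $D$, the Maass part is \cite[Theorem 4.1]{AW}, and the Eisenstein part follows from \cite[Theorem 1.1]{PY23}. The holomorphic part is \cite[Theorem 1.5]{PY20}, whose cube-free hypothesis is removed in \cite{PY23}; see the last remark of \cite[\S1.2]{PY20}. (The exclusion of quadratic characters elsewhere in \cite{PY20} concerns only the Eisenstein weights, as explained in \S2.4 there.)

\section{The First Moment}
In this section we prove Theorem \ref{first}. Write $q=D$ and $\chi=\chi_D$. The character $\chi$ is even, and its Gauss sum is $\sqrt q$. Let $T\ge10$, and put
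\[
X=\frac{16\pi^2q}{T^2},\qquad W(\xi)=\int_0^\infty\sqrt y\,e^{-\sqrt y}e(\xi y)\,dy .
\]
Rotating the contour to the imaginary axis when $|\xi|\ge1$ shows that
\begin{equation}\label{Wbound}
W^{(j)}(\xi)\ll_j(1+|\xi|)^{-\frac32-j}.
\end{equation}

\subsection{Positivity at prime level}
Let $r\nmid q$ be prime. For $m\ge1$ coprime to $r$ and $b\in\ZZ$, define
\[
U_r(b,m)=\sum_{\substack{u\bmod m,\ (u,m)=1\\ bu\equiv q\ (m)}}\chi\Big(\frac{q\bar u-b}m\Big)e\Big(\frac{\bar ru}m\Big).
\]
The value of $\chi$ here depends neither on $r$ nor on the representative $\bar u$. Opening the Kloosterman sum and evaluating a Gauss sum gives
\begin{equation}\label{Ufourier}
\sum_{n\bmod qm}\chi(n)S(\bar r,n;m)\,e\Big(\frac{-bn}{qm}\Big)=m\sqrt q\,U_r(b,m).
\end{equation}
We have $|U_r(b,m)|\le q$. Also $U_r(0,m)=0$ unless $m=q$, and $U_r(0,q)=\chi(r)\sqrt q$. Put
\[
\Sigma_r^\pm=\chi(r)\sum_{(m,r)=1}\sum_{b\in\ZZ}U_r(b,m)\,W\Big(\pm\frac{rbm}X\Big).
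\]

\begin{proposition}\label{positivity}
The numbers $\Sigma_r^\pm$ are real, and there is an absolute constant $C$ such that
\[
\int_{T/10\le T_\varpi\le T}L\left(\tfrac12,\varpi\otimes\chi\right)w_\varpi\,d\varpi\le C\,\frac{rT^2}{\sqrt q}\left(\Sigma_r^++C\Sigma_r^-\right).
\]
\end{proposition}
\begin{proof}
Apply \eqref{kuz} with $N=r$, $n_1=1$, $n_2=n$ and $\Phi(x)=x^2e^{-x/T}$. Multiply by $\chi(n)n^{-1/2}e^{-\delta\sqrt n}$, where $\delta>0$, and sum over $n\ge1$. Call the result $G^\pm(\delta)$.

\emph{The geometric side.} Put $P=P(m,\delta)=\big(\delta+4\pi/(Tm\sqrt r)\big)^{-2}$. Poisson summation modulo $qm$ and \eqref{Ufourier} give
\begin{align*}
G^\pm(\delta)&=\frac{16\pi^2}{r^{3/2}}\sum_{(m,r)=1}\frac1{m^3}\sum_{n\ge1}\chi(n)S(\bar r,\pm n;m)\sqrt n\,e^{-\sqrt{n/P}}\\
&=\frac{16\pi^2}{r^{3/2}\sqrt q}\sum_{(m,r)=1}\frac{P^{3/2}}{m^3}\sum_{b\in\ZZ}U_r(b,m)\,W\Big(\pm\frac{bP}{qm}\Big).
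\end{align*}
By \eqref{Wbound}, a term with $b\ne0$ is $O_q(|bm|^{-3/2})$ uniformly in $\delta$. Dominated convergence therefore gives
\begin{equation}\label{geomside}
\chi(r)\lim_{\delta\to0}G^\pm(\delta)=\frac{T^3}{4\pi\sqrt q}\,\Sigma_r^\pm .
\end{equation}

\emph{The Bessel transforms.} Write $1/T=\sinh\tau=\cos\alpha$ with $0<\alpha<\frac\pi2$. Differentiating the Laplace transforms in \cite[6.611]{GR} gives
\begin{align*}
\int_0^\infty J_\nu(x)\,xe^{-x/T}dx&=\frac{e^{-\nu\tau}(\nu+\tanh\tau)}{\cosh^2\tau},\\
\int_0^\infty K_{2it}(x)\,xe^{-x/T}dx&=\frac{\pi\left(2t\cosh(2t\alpha)-\cot\alpha\sinh(2t\alpha)\right)}{\sin^2\alpha\,\sinh(2\pi t)} .
\end{align*}
So $i^k\Phi^+(g)$ is positive and $\asymp ke^{-k\tau}$ for holomorphic $g$. In weight zero, including the exceptional spectrum, we use $\alpha\cot\alpha<\frac15$ to see that
\[
0<\Phi^-(g)\asymp T_ge^{-(\pi-2\alpha)T_g},\qquad\Phi^+(g)\ll T_ge^{-\pi T_g}\ll\Phi^-(g).
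\]
All these transforms are real. Since $\tau\asymp\pi-2\alpha\asymp1/T$, the two positive weights are $\gg T$ when $T/10\le T_g\le T$.

\emph{The spectral side.} Let $\mathcal L(g)$ be the value at $s=\frac12$ of the entire function continuing $\sum_{n\ge1}\nu_g(n)\chi(n)n^{-s}$. Mellin inversion and the convexity bound give
\[
\sum_{n\ge1}\nu_g(n)\chi(n)n^{-1/2}e^{-\delta\sqrt n}=\mathcal L(g)+O_{q,r}\big(\delta^{1/2}T_g^{O(1)}\big).
\]
The transforms decay exponentially, so we may pass to the limit under the spectral integral.

We use the basis consisting of the newforms of level $r$ and the normalizations of $f\pm f^*$, where $f$ has level one. This includes the Eisenstein series, for which $f\pm f^*$ is proportional to $E_\infty\pm E_0$. Each basis element satisfies $g^*=\iota_gg$ with $\iota_g=\pm1$. Let $\varepsilon_g$ be $i^k$ if $g$ is holomorphic, and the parity of $g$ otherwise. The functional equation of the twist by $\chi$ has sign $\chi(r)\iota_g\varepsilon_g$. Hence $\mathcal L(g)=0$ unless $\chi(r)\iota_g=\varepsilon_g$. Putting $p(g)=\overline{\nu_g(1)}\mathcal L(g)$, we obtain from \eqref{geomside}
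\[
\frac{T^3}{4\pi\sqrt q}\Sigma_r^-=\int_{(r)}\Phi^-(g)p(g)\,dg,\qquad\frac{T^3}{4\pi\sqrt q}\Sigma_r^+=\int_{(r)}\varepsilon_g\Phi^+(g)p(g)\,dg .
\]

For a newform, $p(g)=|\nu_g(1)|^2L(\frac12,g\otimes\chi)\ge0$ by \cite{Gu}. Now let $f$ have norm one at level one. Then $\nu_{f^*}(n)=\sqrt r\,\nu_f(n/r)$, so $\mathcal L(f^*)=\chi(r)\mathcal L(f)$. Moreover $\|f\pm f^*\|^2\le4(r+1)$ at level $r$. Thus one of the two basis elements attached to $f$ has $p(g)=0$, and the other has
\[
p(g)\ge\frac{|\nu_f(1)|^2L(\frac12,f\otimes\chi)}{2(r+1)} .
\]
For large $C$, every $p(g)$ has a positive weight in $\Sigma_r^++C\Sigma_r^-$. Keeping only the oldforms with $T/10\le T_g\le T$ proves the proposition.
\end{proof}

\subsection{Sums of Kloosterman fractions}
To treat all $q$ at once, we use the sums
\[
\mathcal S(a_1,a_2,a_3;m)=\sum_{\substack{u,b\bmod m\\ bu\equiv a_3\ (m)}}e\Big(\frac{a_1u+a_2b}m\Big)=\frac1m\sum_{u,b,z\bmod m}e\Big(\frac{a_1u+a_2b+a_3z-ubz}m\Big).
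\]
They are symmetric in $a_1,a_2,a_3$. Summing first over $u$, and then grouping the terms by $f=(z,m)$, gives a well-known form of Selberg's identity:
\begin{equation}\label{selberg}
\mathcal S(a_1,a_2,a_3;m)=\sum_{f\mid(a_1,a_2,m)}f\,S\Big(\frac{a_1a_2}{f^2},a_3;\frac mf\Big).
\end{equation}
The congruence $bu\equiv q\pmod m$ has $(b,m)$ solutions $u$ if $(b,m)\mid q$, and none otherwise. Hence
\begin{equation}\label{count}
\#\{(m,b,u):\ m\asymp A,\ |b|\asymp B,\ u\bmod m,\ bu\equiv q\ (m)\}\ll q^\eps AB .
\end{equation}

In the rest of this subsection, $A,B,R\ge1$ satisfy $R\ll q^{1/4}$ and $M:=ABR\ll q^2$. Let $\mathcal P$ be the set of primes in $(R,2R]$ not dividing $q$. Fix a smooth $V\ge0$ supported in $[\frac12,3]$ with $V=1$ on $[1,2]$.

\begin{lemma}\label{key}
Let $r\ne r'$ belong to $\mathcal P$, and put $N=rr'$ and $j=r'-r$. Then
\[
\mathcal C:=\sum_{(m,N)=1}\sum_bV\Big(\frac mA\Big)V\Big(\frac bB\Big)\sum_{\substack{u\bmod m\\ bu\equiv q\ (m)}}e\Big(\frac{j\overline Nu}m\Big)
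\]
satisfies
\[
\mathcal C\ll q^\eps\left(B+\frac A{R^2}+\Big(\frac R{|j|}\Big)^{\frac14}\Big(1+\frac Mq\Big)\Big(q^{\frac14}\sqrt{AB}+\sqrt{qR}\Big)\right).
\]
\end{lemma}
\begin{proof}
Note that $(N,jq)=1$ and $|j|<R$.

\emph{The case $A\le\sqrt q$.} Apply Poisson summation in $b$, then \eqref{selberg}, and write $m=fc$. This gives
\[
\mathcal C=B\sum_{f\mid j}\sum_{h\in\ZZ}\sum_{(c,N)=1}\frac{S(\overline Nq,hj/f;c)}c\,V\Big(\frac{fc}A\Big)\widehat V\Big(\frac{hB}c\Big).
\]
When $h=0$ the Kloosterman sum is at most $(q,c)$ in absolute value, so these terms contribute $O(q^\eps B)$. Split the other terms according to the sign of $h$ and into dyadic ranges $H\le|h|<2H$. By the decay of $\widehat V$, we may assume that $H\le q^\eps A/(fB)$. Put
\[
x=\frac{4\pi\sqrt{q|hj|/f}}{c\sqrt N},\qquad Z=\frac{\sqrt{fq|j|H}}{A\sqrt N}.
\]
As a function of $|h|$ and $x$, the weight $V(fc/A)\widehat V(hB/c)V(|h|/H)$ is supported on $|h|\asymp H$ and $x\asymp Z$. Its derivatives of bounded order in $\log|h|$ and $\log x$ are $O(q^\eps)$. Mellin inversion in $|h|$ therefore replaces it, at a cost $q^\eps$, by $|h|^{i\tau}\Phi(x)$ with $\Phi$ as in \eqref{bessel}.

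Apply \eqref{kuz} with $n_1=q$ and $n_2=|hj|/f$. In each dyadic range of $T_g$, use the Cauchy--Schwarz inequality, with \eqref{density} for $\nu_{g^*}(q)$ and \eqref{sieve} for the sum over $h$. The second term of \eqref{sieve} is absorbed by the first, up to $q^\eps$, when $K\ge1+Z$, because
\[
\frac{|j|H}{fN}=\frac{Z^2A^2}{f^2q}\le Z^2 .
\]
By \eqref{bessel}, the range $T_g\ll1+Z$ dominates. So the contribution of $f$ and $H$ is
\[
\ll q^\eps B\sqrt N\cdot\frac{1+Z^{-\frac12}}{1+Z}\cdot\Big(1+Z+\frac{q^{\frac14}}{\sqrt N}\Big)\cdot(1+Z)\sqrt H\ll q^\eps B\sqrt H\,(1+Z^{-\frac12})(q^{\frac14}+RZ).
\]
The last expression increases with $H$. At $H=A/(fB)$ we have $B\sqrt H\le\sqrt{AB}$ and $Z^2\asymp|j|q/(RM)$. In particular $\sqrt{AB}\,RZ\ll\sqrt{qR}$ and $Z^{-1/2}\asymp(R/|j|)^{1/4}(M/q)^{1/4}$. This proves the lemma in this case.

\emph{The case $A>\sqrt q$.} Put $c=bN$ and $v=\overline Nu$. The congruence becomes $cv-mw=q$ with $w\in\ZZ$, and then $v/m=w/c+q/(mc)$. Hence
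\[
\mathcal C=\sum_bV\Big(\frac bB\Big)\sum_mV\Big(\frac mA\Big)e\Big(\frac{jq}{mc}\Big)\sum_{\substack{w\bmod c\\ mw\equiv-q\ (c)}}e\Big(\frac{jw}c\Big),
\]
where the condition $(m,N)=1$ is now automatic. The innermost sum is periodic in $m$ modulo $c$, with Fourier transform $\mathcal S(j,h,-q;c)=\mathcal S(j,-q,h;c)$. By \eqref{selberg} and Weil's bound, this is $O(q^\eps(jq,b)\sqrt c)$ for every $h$, and it is $O(q^\eps(jq,b))$ for $h=0$. The function $V(m/A)e(jq/(mc))$ has total variation $O(1+q/M)$. Estimate the zero frequency trivially and the others by partial summation. Since $(jq,b)$ is $O(q^\eps)$ on average over $b$, we get
\[
\mathcal C\ll q^\eps\Big(\frac A{R^2}+B^{\frac32}R\Big(1+\frac qM\Big)\Big).
\]
Finally, $B^{3/2}R(1+q/M)=\sqrt{AB}\,qA^{-3/2}(1+M/q)$ and $qA^{-3/2}<q^{1/4}$.
\end{proof}

\begin{lemma}\label{trilinear}
For any coefficients with $|a_r|\le1$ and $|\xi_{m,b}|\le1$, and either sign,
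\begin{multline*}
\sum_{r\in\mathcal P}\ \sum_{\substack{A\le m<2A\\(m,r)=1}}\ \sum_{B\le\pm b<2B}a_r\xi_{m,b}U_r(b,m)\\
\ll q^\eps\left(\frac M{\sqrt R}+\frac M{\sqrt A}+\Big(1+\frac Mq\Big)^{\frac12}\Big(q^{\frac18}R^{\frac14}M^{\frac34}+q^{\frac14}R^{\frac34}M^{\frac12}\Big)\right).
\end{multline*}
\end{lemma}
\begin{proof}
Open $U_r(b,m)$ and apply the Cauchy--Schwarz inequality in $(m,b,u)$. By \eqref{count}, the square of the absolute value of the sum is
\[
\ll q^\eps AB\sum_{m,b}V\Big(\frac mA\Big)V\Big(\frac bB\Big)\sum_{\substack{u\bmod m\\ bu\equiv q\ (m)}}\Big|\sum_{r\in\mathcal P,\ r\nmid m}a_re\Big(\pm\frac{\bar ru}m\Big)\Big|^2 .
\]
Use \eqref{count} for the terms $r=r'$ and Lemma \ref{key} for the others. Since $\sum_{r\ne r'}(R/|r-r'|)^{1/4}\ll R^2$, the last expression is
\[
\ll q^\eps AB\left(RAB+R^2B+A+R^2\Big(1+\frac Mq\Big)\Big(q^{\frac14}\sqrt{AB}+\sqrt{qR}\Big)\right).
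\]
Now substitute $AB=M/R$.
\end{proof}

\subsection{Proof of Theorem \ref{first}}
It suffices to bound the integral in Proposition \ref{positivity} for each $T\ge10$. Take
\[
R=C_0(\log q)\max\big(1,\,q^{\frac16}T^{-\frac23}\big),
\]
where $C_0$ is so large that $|\mathcal P|\gg R/\log R$. Average the proposition over $r\in\mathcal P$, and separate the terms $b=0$. The integral is then
\begin{equation}\label{avg}
\ll q^\eps\Big(RT^2+\frac{\sqrt q}X\sum_\pm|S^\pm|\Big),\qquad S^\pm=\sum_{r\in\mathcal P}\chi(r)\sum_{(m,r)=1}\sum_{b\ne0}U_r(b,m)W\Big(\pm\frac{rbm}X\Big).
\end{equation}
Split $S^\pm$ into blocks $A\le m<2A$, $B\le|b|<2B$ with $b$ of fixed sign, and put $M=ABR$. By \eqref{Wbound} and \eqref{count}, a block is trivially $O(q^\eps M(1+M/X)^{-3/2})$. So $S^\pm\ll q^\eps X$, which proves the theorem when $T>q^{1/4}$.

Suppose that $T\le q^{1/4}$. Then $X$ and $R^3\sqrt q$ agree up to a factor $O(q^\eps)$. We claim that
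\begin{equation}\label{claim}
S^\pm\ll q^\eps XR^{-\frac12}.
\end{equation}
The trivial bound handles the blocks with $M>XR$, and $O(\log^2q)$ blocks remain.

If $A\le R$, we use the oscillation of $\chi$. By \eqref{Ufourier}, Weil's bound and $\chi(0)=0$, the sum of $U_r(b,m)$ over any interval of $b$ is $O((qm)^{1/2+\eps})$. Partial summation bounds the block by
\[
q^\eps RA^{\frac32}\sqrt q\le q^\eps R^{\frac52}\sqrt q\ll q^\eps XR^{-\frac12}.
\]

If $A>R$, we use Lemma \ref{trilinear}. By \eqref{Wbound} and Mellin inversion, on the block we can write
\[
W\Big(\pm\frac{rbm}X\Big)=\int_\RR\widetilde W(\tau)\,|rbm|^{i\tau}d\tau,\qquad\int_\RR|\widetilde W(\tau)|\,d\tau\ll\Big(1+\frac MX\Big)^{-\frac32}.
\]
Since $X\ll q$, the product of $(1+M/X)^{-3/2}$ with each term of the lemma is largest, up to a constant, at $M=X$. So the block is
\[
\ll q^\eps\Big(XR^{-\frac12}+q^{\frac18}R^{\frac14}X^{\frac34}+q^{\frac14}R^{\frac34}X^{\frac12}\Big)\ll q^\eps XR^{-\frac12}.
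\]
This proves \eqref{claim}. Therefore \eqref{avg} is $O\big(q^\eps(q^{1/6}T^{4/3}+q^{5/12}T^{1/3})\big)$, and the second term dominates because $T\le q^{1/4}$. \qed

\section{Effective Equidistribution}
\subsection{Invariant linear form}
The functional $\mu_d$ is invariant under the geodesic flow. Following \cite[\S3]{LRS}, we use this to determine it on each $\varpi$ up to a scalar.

Since $\mathscr C_d$ is stable under $\sk(\pi)$, we have $\mu_d(\phi_\ell)=0$ unless $4\mid\ell$. The identity $\mu_d(\mathbf X_1\phi_{4n+2})=0$ and \eqref{ladder} give
\[
\alpha_{4n+2}\,\mu_d(\phi_{4n+4})=\overline{\alpha_{4n}}\,\mu_d(\phi_{4n}).
\]
So $\mu_d$ vanishes on the discrete series with $k\equiv2\pmod4$, which we now discard. On any other $\varpi$,
\begin{equation}\label{eta}
\mu_d(\phi_{\varpi,4n})=c_d(\varpi)\eta_n(\varpi),
\end{equation}
where $\eta_n$ is independent of $d$, and $\omega_n=|\eta_n|^2$ satisfies
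\begin{equation}\label{rec}
x_{2n+1}\omega_{n+1}=x_{2n}\omega_n\qquad(n\in\ZZ).
\end{equation}

\textbf{Principal series.} Normalize by $\omega_0=T_\varpi^{-1}$. By \eqref{rec}, $\omega_n$ is proportional to $|\Gamma(|n|+\frac14+\frac{it}2)/\Gamma(|n|+\frac34+\frac{it}2)|^2$. Stirling's formula gives
\begin{equation}\label{omP}
\omega_n\asymp(T_\varpi+|n|)^{-1}.
\end{equation}

\textbf{Discrete series.} Here $\omega_n$ is supported on $n=\pm(\frac k4+j)$ with $j\ge0$, for one choice of sign. Normalize by $\omega_{\pm k/4}=k^{-1/2}$. By \eqref{rec}, $\omega_n$ decreases with $j$ and is proportional to $\Gamma(j+\frac12)\Gamma(j+\frac k2)/\big(\Gamma(j+1)\Gamma(j+\frac{k+1}2)\big)$. Hence
\begin{equation}\label{omD}
\omega_{\pm(k/4+j)}\asymp\big((j+1)(j+k)\big)^{-\frac12}.
\end{equation}

In both cases, for $\frac12\le\sigma\le2$,
\begin{equation}\label{omsum}
\sum_n\omega_n(T_\varpi+|n|)^{-2\sigma}\ll T_\varpi^{-2\sigma}.
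\end{equation}

\subsection{Period integrals}
Write $d=D\mathfrak f^2$ with $D$ fundamental. We use the following consequence of the period formulas:
\begin{equation}\label{period}
|c_d(\varpi)|^2\ll(dT_\varpi)^\eps\,d^{\frac12}\,\mathfrak f^{2\vartheta}\,w_\varpi\,L\left(\tfrac12,\varpi\right)L\left(\tfrac12,\varpi\otimes\chi_D\right).
\end{equation}
Here $\vartheta=\frac7{64}$ for Maass cusp forms, and $\vartheta=0$ otherwise. This is what \cite[\S4.2]{JS} derives, before any subconvex bound is inserted, from the formulas of Shintani, Kohnen--Zagier, Katok--Sarnak, Baruch--Mao and Zagier. In those formulas the archimedean factor of $|\mu_d(\phi_0)|^2$ is $\asymp T_\varpi^{-1}$ for a principal series, and that of $|\mu_d(\phi_{\pm k})|^2$ is $\asymp2^k\Gamma(k/2)^2/\Gamma(k)\asymp k^{-1/2}$ for a discrete series. Our normalization of $\omega_n$ removes these factors.

\begin{lemma}\label{Cd}
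For $T\ge1$,
\[
\mathcal N_d(T):=\int_{T_\varpi\le T}|c_d(\varpi)|^2d\varpi\ll(dT)^\eps d^{\frac12}\min\Big(d^{\frac13}T^2,\ d^{\frac{23}{60}}T+d^{\frac18}T^2\Big).
\]
\end{lemma}
\begin{proof}
Let $\mathcal M=\int_{T_\varpi\le T}L(\frac12,\varpi)L(\frac12,\varpi\otimes\chi_D)w_\varpi\,d\varpi$. We omit factors $(DT)^\eps$. H\"older's inequality with \eqref{fourth} and \eqref{cubic} gives $\mathcal M\ll D^{1/3}T^2$, which is at most $D^{23/60}T$ when $T\le D^{1/20}$.

For $T>D^{1/20}$, we use H\"older's inequality with exponents $4$, $\frac85$, $8$. By Theorem \ref{first},
\[
\mathcal M\ll T^{\frac12}\mathcal M_1(D,T)^{\frac58}\mathcal M_3(D,T)^{\frac18}\ll D^{\frac18}T^2+D^{\frac{37}{96}}T^{\frac{23}{24}}\le D^{\frac18}T^2+D^{\frac{23}{60}}T .
\]
Now apply \eqref{period}, and note that $\mathfrak f^{7/32}D^a\le d^a$ for $a\ge\frac18$.
\end{proof}

\subsection{Proof of Theorem \ref{effect}}
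By \eqref{expansion} and \eqref{eta},
\[
l(\mathscr C_d)\,\mathcal E_d(F)=\int c_d(\varpi)\sum_n\eta_n(\varpi)\langle F,\phi_{\varpi,4n}\rangle\,d\varpi .
\]
By the Cauchy--Schwarz inequality, \eqref{parseval} and \eqref{omsum}, the range $T/2<T_\varpi\le T$ contributes
\[
\ll T^{-\sigma}\mathcal N_d(T)^{\frac12}\|F\|_\sigma
\]
for any $\sigma\in[\frac12,2]$. Sum over dyadic $T$, using Lemma \ref{Cd} and \eqref{siegel}. The choice $\sigma=1+\eps$ gives \eqref{duke1}. For \eqref{duke2}, take $\sigma=\frac12+\eps$ when $d^{1/8}T\le d^{23/60}$, and $\sigma=1+\eps$ otherwise. \qed

\subsection{Proof of Theorem \ref{main1}}
Let $V\asymp d^{1/8}$ be a power of $2$. By Lemma \ref{smooth},
\[
\Delta(f_V^-)-O(V^{-1})\le\Delta(1_\Omega)\le\Delta(f_V^+)+O(V^{-1}).
\]
Write $f_V^\pm$ as the sum of $f_U^\pm-f_{U/2}^\pm$ over $U=1,2,4,\dots,V$, with $f_{1/2}^\pm=0$. The term indexed by $U$ vanishes outside a set of measure $O(U^{-1})$, so its $H^j$ norm is $O(U^{j-1/2})$. By convexity, the function $F$ attached to it by Lemma \ref{lift} satisfies $\|F\|_\sigma\ll Y^{1/2}U^{\sigma-1/2}$ for $0\le\sigma\le2$. Now \eqref{duke2} gives
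\[
\Delta(f_V^\pm)\ll Y^{\frac12}d^\eps\Big(d^{-\frac7{120}}+d^{-\frac3{16}}V^{\frac12}\Big)\ll Y^{\frac12}d^{-\frac7{120}+\eps},
\]
as required. \qed

\begin{remark}\label{balls}
The argument applies to any set of geodesics passing within distance $1$ of $i$ whose boundary lies on a bounded number of curves of bounded length. The geodesics meeting a ball of radius $\rho\le1$ about $i$ form such a set, of measure $\asymp\rho$. So the number of $Q$ for which $S_Q$ meets a ball with fixed center has the expected asymptotic as soon as $\rho\ge d^{-7/120+\eps}$.
\end{remark}

\subsection{Proof of Theorem \ref{meansq}}
By Lemma \ref{lift}, \eqref{duke1} and convexity, every smooth $f$ supported in $\mathcal K$ satisfies
\begin{equation}\label{H1}
\Delta(f)\ll Y^{\frac12}d^{-\frac1{12}+\eps}\|f\|_{H^1}^{1-\eps}\|f\|_{H^2}^\eps .
\end{equation}
Fix $\psi\in C_0^\infty(-1,2)$ with $\psi=1$ on $[0,1]$. Push the measure $\psi(s)\Delta$, restricted to the geodesics crossing the imaginary axis, to the torus $\RR/3\ZZ\times\RR/\pi\ZZ$ by the coordinates $(s,\varphi)$. Let $\widehat\Delta(j,n)$ be its Fourier coefficients. Then $E$ is the measure of a box in this torus. Applying Parseval's identity to the translates of each box, we bound the fourfold integral in the theorem by a constant times
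\begin{equation}\label{diaphony}
\sum_{j,n\in\ZZ}\frac{|\widehat\Delta(j,n)|^2}{(1+j^2)(1+n^2)} .
\end{equation}
Applying \eqref{H1} to a fixed majorant shows that the pushed measure has total variation $O(Y^{1/2})$. So the terms with $\max(|j|,|n|)>d$ contribute $O(Y/d)$.

By dyadic decomposition and duality, it now suffices to show that
\begin{equation}\label{dual}
\Delta(\psi p)\ll Y^{\frac12}d^{-\frac1{12}+\eps}JN\qquad(1\le J,N\le2d)
\end{equation}
for every $p=\sum_{|j|\le J,\,|n|\le N}p_{j,n}e(js/3)e^{2in\varphi}$ with $\sum|p_{j,n}|^2=1$.

Let $f=\psi(s)p(s,\varphi)\,v(d|\sin\varphi|)$, where $v$ is a fixed smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For each $\varphi$ we have $\int|p|^2ds\ll N$ and $\int|\partial_sp|^2ds\ll J^2N$. So \eqref{haar} and \eqref{grad} give
\[
\|f\|_{H^1}^2\ll N^2+J^2N\log d .
\]
Also $\|f\|_{H^2}\ll d^{O(1)}$. By \eqref{H1}, $\Delta(f)$ satisfies the bound in \eqref{dual}.

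The difference $\psi p-f$ is $O(\sqrt{JN})$, and it is supported in two discs of radius $O(1/d)$. These discs have a smooth majorant with integral $O(d^{-2})$, $H^1$ norm $O(1)$ and $H^2$ norm $O(d)$. By \eqref{H1}, the total variation of $\Delta$ on them is $O(Y^{1/2}d^{-1/12+\eps})$. This proves \eqref{dual}, and so \eqref{diaphony} is $O(Yd^{-1/6+\eps})$. \qed

\section{The Pre-Trace Formula and Two Discriminants}
\subsection{An exact formula}
For $\psi\in C_0^\infty(0,\pi)$, let $I(\psi)$ be the sum of $\psi(\theta)$ over the $\Gamma$-orbits of crossing pairs $(Q_1,Q_2)$, where $\theta$ is the angle of crossing. Put
\[
\widehat\psi(n)=\int_0^\pi\psi(\theta)e^{2in\theta}\sin\theta\,d\theta,\qquad J_\varpi(\psi)=\sum_n\omega_n(\varpi)\widehat\psi(n).
\]

\begin{lemma}\label{exact}
We have
\[
I(\psi)=\frac3{\pi^2}\,l(\mathscr C_{d_1})l(\mathscr C_{d_2})\,\widehat\psi(0)+\int c_{d_1}(\varpi)\overline{c_{d_2}(\varpi)}\,J_\varpi(\psi)\,d\varpi .
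\]
\end{lemma}
\begin{proof}
We use a smooth version of the intersection kernel of \cite{JS}. Extend $\psi$ with period $\pi$, and fix a real $v\in C_0^\infty(\RR)$ of integral $1$. Define $\kappa\in C_0^\infty(G)$ by $\kappa(\sa(s)\sk(\varphi)\sa(s'))=v(s)\psi(\varphi)v(s')$, and by $0$ elsewhere. Let $K(g_1,g_2)=\sum_{\gamma\in\Gamma}\kappa(g_1^{-1}\gamma g_2)$. Unfolding shows that the integral of $K$ over $\mathscr C_{d_1}\times\mathscr C_{d_2}$ is $I(\psi)$. On the other hand, uniformly on compact sets \cite[\S5]{JS},
\[
K(g_1,g_2)=\frac3{\pi^2}\int_G\kappa\,dg+\int\sum_\ell(\varpi(\kappa)\phi_\ell)(g_1)\,\overline{\phi_\ell(g_2)}\,d\varpi .
\]
By \eqref{haar}, $\int\kappa\,dg=\widehat\psi(0)$ and $\varpi(\kappa)=\mathcal A\mathcal B\mathcal A$. Here $\mathcal A=\int v(s)\varpi(\sa(s))\,ds$, and $\mathcal B$ is diagonal in the basis $\phi_\ell$, with $\mathcal B\phi_{4n}=\widehat\psi(n)\phi_{4n}$. Each $\mu_d$ is invariant under $\mathcal A$ and $\mathcal A^*$. Hence
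\begin{align*}
\sum_\ell\mu_{d_1}(\varpi(\kappa)\phi_\ell)\overline{\mu_{d_2}(\phi_\ell)}&=\sum_n\widehat\psi(n)\mu_{d_1}(\phi_{4n})\sum_\ell\langle\mathcal A\phi_\ell,\phi_{4n}\rangle\overline{\mu_{d_2}(\phi_\ell)}\\
&=\sum_n\widehat\psi(n)\mu_{d_1}(\phi_{4n})\overline{\mu_{d_2}(\mathcal A^*\phi_{4n})}=c_{d_1}(\varpi)\overline{c_{d_2}(\varpi)}J_\varpi(\psi).
\end{align*}
The double sum converges absolutely, because $\widehat\psi$ decays rapidly and $\mathcal A^*$ is bounded in each Sobolev norm.
\end{proof}

\begin{lemma}\label{Jbound}
Write $T=T_\varpi$. Then
\begin{enumerate}
\item $J_\varpi(\psi)\ll T^{-2}\|\psi'\|_{L^1}$ for a principal series;
\item $J_\varpi(\psi)\ll\min\big(T^{-3/2}\|\psi'\|_{L^1},\ T^{-2}\|(\psi\sin)''\|_{L^1}\big)$ for a discrete series;
\item $J_\varpi(\psi)\ll T^{-7/2}\|(\psi''+\psi'\cot)'\|_{L^1}$ in both cases.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Psi_n=\int_0^\pi\psi(\theta)e^{i(2n+1)\theta}d\theta$, so that $|\Psi_n|\le\|\psi'\|_{L^1}/|2n+1|$. Since $2i\widehat\psi(n)=\Psi_n-\Psi_{n-1}$,
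\[
2iJ_\varpi(\psi)=\sum_n(\omega_n-\omega_{n+1})\Psi_n .
\]
For a principal series, \eqref{rec} and \eqref{omP} give
\[
|\omega_n-\omega_{n+1}|=\frac{|4n+2|\,\omega_n}{x_{2n+1}}\ll\frac{|2n+1|}{T(T^2+n^2)},
\]
and (1) follows. For a discrete series, $\omega_n$ is supported on $|n|\ge k/4$ and has total variation $2k^{-1/2}$. This gives the first bound in (2). The second follows from \eqref{omD} and $\widehat\psi(n)\ll n^{-2}\|(\psi\sin)''\|_{L^1}$.

Finally, integration by parts and \eqref{rec} give
\[
2iJ_\varpi(\psi''+\psi'\cot)=\sum_n(2n+1)\big((2n+2)\omega_{n+1}-2n\omega_n\big)\Psi_n=2i\lambda J_\varpi(\psi).
\]
Since $|\lambda|\asymp T^2$, (3) follows from (1) and (2).
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
If the geodesics of $Q_i=[a_i,b_i,c_i]$ cross at the angle $\theta$, then
\[
\sqrt{d_1d_2}\cos\theta=\pm(b_1b_2-2a_1c_2-2a_2c_1)\in\ZZ .
\]
Therefore every crossing has $\sin\theta\ge(d_1d_2)^{-1/2}$.

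Put $\rho=d_1^{-1/6}$. Take a majorant and a minorant of $1_{(\theta_1,\theta_2)}$ on $[0,\pi]$, smoothed at the scale $\rho$. Multiply each by a cutoff, smooth at the scale $(d_1d_2)^{-1/2}$, which is $1$ for $\sin\theta\ge(d_1d_2)^{-1/2}$ and $0$ for $\sin\theta\le\frac12(d_1d_2)^{-1/2}$. We obtain $\psi_\pm\in C_0^\infty(0,\pi)$ with
\[
I(\psi_-)\le4I_{\theta_1,\theta_2}(C_{d_1},C_{d_2})\le I(\psi_+),\qquad\widehat\psi_\pm(0)=\int_{\theta_1}^{\theta_2}\sin\theta\,d\theta+O(\rho).
\]
The product of the cutoff with $\sin\theta$ has bounded first derivative, and its second derivative is bounded in $L^1$. Hence $\|\psi_\pm'\|_{L^1}\ll1$ and $\|(\psi_\pm\sin)''\|_{L^1}\ll\rho^{-1}$.

We now estimate the spectral integral in Lemma \ref{exact}, omitting factors $d_1^\eps$. By Lemma \ref{Cd} and Lemma \ref{Jbound}(3), the range $T_\varpi>d_1^C$ contributes $O(1)$ for a large constant $C$. So it suffices to treat one dyadic range $T_\varpi\asymp T\le d_1^C$.

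By Lemma \ref{Jbound}(1), the principal series contribute
\[
\ll T^{-2}\mathcal N_{d_1}(T)^{\frac12}\mathcal N_{d_2}(T)^{\frac12}\ll(d_1d_2)^{\frac5{12}}.
\]

For the discrete series, let $D_i$ be the fundamental discriminant of $d_i$. Using \eqref{cubic} for $T\le D_1^{1/20}$ and Theorem \ref{first} otherwise, we have $\mathcal M_1(D_1,T)\ll T^2+d_1^{23/60}T$. Apply \eqref{period}, where now $\vartheta=0$, and H\"older's inequality with exponents $3$, $2$, $6$. With \eqref{fourth} and \eqref{cubic}, this bounds the sum of $|c_{d_1}c_{d_2}|$ by
\[
(d_1d_2)^{\frac14}\,T^{\frac23}\,\mathcal M_1(D_1,T)^{\frac12}\mathcal M_3(D_2,T)^{\frac16}\ll d_1^{\frac14}d_2^{\frac5{12}}\Big(T^2+d_1^{\frac{23}{120}}T^{\frac32}\Big).
\]
By Lemma \ref{Jbound}(2), the discrete series therefore contribute
\[
\ll d_1^{\frac14}d_2^{\frac5{12}}\Big(\rho^{-1}+d_1^{\frac{23}{120}}\Big)\ll d_1^{\frac12-\frac7{120}}d_2^{\frac12-\frac1{12}} .
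\]
Divide by $l(\mathscr C_{d_1})l(\mathscr C_{d_2})=4l(C_{d_1})l(C_{d_2})$ and use \eqref{siegel}. Since $\rho\le d_1^{-7/120}d_2^{-1/12}$, the theorem follows. \qed

\begin{thebibliography}{PY23}
\bibitem[AW]{AW} N. Andersen and H. Wu, \emph{Hybrid subconvexity and the partition function}, arXiv:2204.14196.
\bibitem[Ba]{Ba} S. Baier, \emph{Solutions of $x_1^2+x_2^2-x_3^2=D$ with small $x_3$: a spectral approach}, arXiv:2610.15706.
\bibitem[CI]{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. 151 (2000).
\bibitem[DI]{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).
\bibitem[Du]{Du} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988).
\bibitem[GR]{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.
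\bibitem[Gu]{Gu} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $GL(2)$}, Duke Math. J. 83 (1996).
\bibitem[H18]{H18} P. Humphries, \emph{Equidistribution in shrinking sets and $L^4$-norm bounds for automorphic forms}, Math. Ann. 371 (2018).
\bibitem[H25]{H25} P. Humphries, \emph{Quantitative equidistribution on hyperbolic surfaces and arithmetic applications}, arXiv:2512.15664.
\bibitem[HR]{HR} P. Humphries and M. Radziwi{\l}{\l}, \emph{Optimal small scale equidistribution of lattice points on the sphere, Heegner points, and closed geodesics}, Comm. Pure Appl. Math. 75 (2022).
\bibitem[Iw87]{Iw87} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. 87 (1987).
\bibitem[Iw02]{Iw02} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem[JS]{JS} J. Jung and N. T. Sardari, \emph{Intersecting geodesics on the modular surface}, arXiv:2101.08768.
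\bibitem[LRS]{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{The variance of arithmetic measures associated to closed geodesics on the modular surface}, J. Mod. Dyn. 3 (2009).
\bibitem[PY20]{PY20} I. Petrow and M. P. Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. 192 (2020); arXiv:1811.02452.
\bibitem[PY23]{PY23} I. Petrow and M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. 172 (2023); arXiv:1908.10346.
\bibitem[PS]{PS} M. Pollicott and R. Sharp, \emph{Angular self-intersections for closed geodesics on surfaces}, Proc. Amer. Math. Soc. 134 (2006).
\bibitem[Ri]{Ri} J. Rickards, \emph{Computing intersections of closed geodesics on the modular curve}, J. Number Theory 225 (2021).
\bibitem[To]{To} B. Topacogullari, \emph{On a certain additive divisor problem}, Acta Arith. 181 (2017); numbering as in arXiv:1512.05770.
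\bibitem[Yo]{Yo} M. P. Young, \emph{Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets}, J. Eur. Math. Soc. 19 (2017).
\end{thebibliography}

\end{document}
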